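\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Open-closed field algebras and the\\ Swiss-cheese partial operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

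\begin{document}
\maketitle

\begin{abstract}
We determine which open-closed field algebras with a conformally invariant boundary condition are algebras over the $\C$-extension of the Swiss-cheese partial operad, without finiteness or reductivity conditions on the chiral algebra. The correlation functions must extend to the universal cover of the complexified configuration space, and must be normally convergent sums of eigenfunctions of the Dehn twists there. This condition is also sufficient, and it gives an isomorphism of categories. It holds for all locally $C_1$-cofinite algebras. We show by examples that it can fail, and that chirality splitting is neither necessary nor sufficient.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A conformal field theory on surfaces with boundary can be described by the operator product expansions of its bulk and boundary fields, or by the sewing of surfaces as in Segal's definition \cite{S}. For chiral theories in genus zero, Huang \cite{H1} proved that the two descriptions agree: vertex operator algebras are the meromorphic algebras over a $\C$-extension $\tilde K^c$ of the sphere partial operad $K$. For theories with boundary, the first description leads to Kong's open-closed field algebras \cite{Ko2}. The second leads to the Swiss-cheese partial operad $\mathfrak S$ of Huang and Kong \cite{HK1}, a conformal version of Voronov's operad \cite{V}, and to its $\C$-extension $\tilde{\mathfrak S}^c$. We call an algebra over the $2$-colored partial operad $\tilde{\mathfrak S}^c|\tilde K^c\otimes\overline{\tilde K^{\bar c}}$ a \emph{Swiss-cheese algebra}.

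Kong attached to an open-closed field algebra $A$ a natural candidate $\nu_A$ for a Swiss-cheese algebra. He showed that it is one \cite[Theorem 2.24]{Ko2} under the following hypotheses. The boundary condition preserves a vertex operator algebra $V$ whose generalized modules are completely reducible, which has finitely many irreducible modules, and whose $\R$-graded irreducible modules are $C_1$-cofinite. Moreover $A$ is analytic and has the chirality splitting property. He left open whether chirality splitting is necessary \cite[Remark 1.27]{Ko2}, and he postponed boundary conditions that break the symmetry $V$. For the closed theory alone, an isomorphism theorem under the same conditions on $V$ is proved in \cite{Ko1}.

The closest later result that we know is due to Moriwaki \cite{Mo}. For locally $C_1$-cofinite theories he proves that all iterated bulk and boundary operator product expansions converge on explicit domains and are compatible. That result concerns configurations of points, whereas sewing in $\mathfrak S$ involves arbitrary local coordinates. Convergence of sewing with arbitrary local coordinates is known for conformal blocks of $C_2$-cofinite vertex operator algebras \cite{G,GZ}.

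In this work we remove all of Kong's hypotheses and find the exact condition under which his construction works. Let $U$ be any vertex operator algebra. A \emph{$U$-invariant} open-closed field algebra is a grading-restricted one whose boundary condition preserves $U$ (Definition \ref{def-inv}). When $U$ is the universal Virasoro vertex operator algebra, only conformal invariance is required. We call such an algebra \emph{analytic} if its correlation functions continue holomorphically along every path, with $z_i$ and $\bar z_i$ treated as independent variables. We call it \emph{strongly analytic} if, in addition, for every system of disjoint clusters of points each correlation function is a normally convergent sum of eigenfunctions of the corresponding Dehn twists (Definition \ref{def-strong}).

\begin{thm}\label{main}
Let $U$ be a vertex operator algebra and $A$ a $U$-invariant open-closed field algebra. Then $\nu_A$ is a smooth Swiss-cheese algebra if and only if $A$ is strongly analytic. The functor $A\mapsto\nu_A$ is an isomorphism from the category of strongly analytic $U$-invariant open-closed field algebras to the category of smooth Swiss-cheese algebras over $U$.
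\end{thm}

In particular, the sewing axiom forces the correlation functions to extend to the whole universal cover of the complexified configuration space. Strong analyticity does not involve local coordinates, and it is often easy to check. We say that $A$ has the \emph{weight property} if each product of fields involves only finitely many classes of weights modulo $\Z$.

\begin{cor}\label{cor}
Let $A$ be a $U$-invariant open-closed field algebra.
\begin{enumerate}
\item If $A$ has the weight property, then $\nu_A$ is a Swiss-cheese algebra if and only if $A$ is analytic.
\item If $A$ is locally $C_1$-cofinite over $U$, then $\nu_A$ is a Swiss-cheese algebra.
\end{enumerate}
\end{cor}

The second part contains Kong's theorem. It needs neither complete reducibility nor finitely many irreducible modules, and it assumes neither analyticity nor chirality splitting. The next theorem shows that the conditions above are not automatic, and its last part answers Kong's question.

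\begin{thm}\label{examples}
Let $U$ be the Virasoro vertex operator algebra of central charge $2$. There are $U$-invariant open-closed field algebras $A_1,A_2,A_3$ with the following properties.
\begin{enumerate}
\item All weights of $A_1$ are integers, but $\nu_{A_1}$ is not a Swiss-cheese algebra.
\item $A_2$ is analytic and has the chirality splitting property, but $\nu_{A_2}$ is not a Swiss-cheese algebra.
\item $\nu_{A_3}$ is a Swiss-cheese algebra, but $A_3$ does not have the chirality splitting property.
\end{enumerate}
\end{thm}

Our proof that strong analyticity is sufficient follows Huang's plan \cite{H1} of proving a formal sewing identity and then summing it. The differential equations in the $C_1$-cofinite case also come from Huang \cite{H2}. The main new argument is the proof of necessity. We sew copies of the vacuum into many disjoint discs, so as to perform Schiffer variations \cite{Ga}, and we show that these variations reach along every path in the complexified configuration space. Earlier instances of analytic continuation obtained from Virasoro symmetry are Zamolodchikov's elliptic expansion of four-point blocks \cite{Z} and the work of Felder, Fr\"ohlich and Keller on unitary theories \cite{FFK}.

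The paper is organized as follows. Section 1 contains the Ward identities, the notion of strong analyticity and two criteria for it. In Section 2 we prove Theorem \ref{main} and Corollary \ref{cor}. In Section 3 we construct the algebras of Theorem \ref{examples}.

\paragraph{Conventions.}
We write $\HH$ for the upper half plane, $\D$ for the open unit disc, and $M^n_\C$ for the space of $n$ distinct ordered points of $\C$. For a graded space, a prime denotes the graded dual, a bar the algebraic completion, and $\pr_h$ the projection to weight $h$. As in \cite{Ko2}, weights are real and $L(0)$ acts semisimply. A series of functions converges \emph{normally} if the sum of their suprema is finite on every compact set. Numbered references to \cite{Ko2} are to the arXiv version.

\section{$U$-invariant open-closed field algebras}

\subsection{Correlation functions and Ward identities}

An open-closed field algebra \cite[Definition 1.9]{Ko2} has a space $V_{op}$ of boundary fields, graded by $h\in\R$, and a space $V_{cl}$ of bulk fields, graded by pairs $(h,\bar h)$ with $h-\bar h\in\Z$. It has two families of multilinear correlation-function maps. The \emph{open} ones take bulk fields at $z_1,\dots,z_l\in\HH$ and boundary fields at $r_1>\dots>r_n$, and have values in $\overline{V}_{op}$. The \emph{closed} ones take bulk fields at $z_1,\dots,z_l\in\C$, and have values in $\overline{V}_{cl}$. We write both as $m(v;x)$, where $v$ is the tensor product of the fields and $x$ lists the points.

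These maps are smooth in $x$ and symmetric in the bulk fields. A single field at $0$ is sent to itself, and the empty product is the vacuum. They are covariant under dilations, and in the closed case under rotations. They are also covariant under translations, with generators $D_{op}$, $D^L$ and $D^R$. Finally they have the \emph{convergence property}
\begin{equation}\label{ope}
\sum_h m(\dots,\pr_h\, m(\tilde v;y),\dots;\dots,p,\dots)=m(\dots,\tilde v,\dots;\dots,p+y,\dots).
\end{equation}
At a bulk point $p$ the index $h$ is a pair of weights. The series converges absolutely, after pairing with the graded dual, when the closed disc of radius $\max|y_b|$ about $p$ contains no other point. For a bulk point of an open correlation function this disc must lie in $\HH$. In \cite{Ko2} the boundary points are nonnegative. We extend $m$ to all real $r_i$ by translation, and we use \eqref{ope} only when the boundary points of $y$ are nonnegative.

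We always assume the \emph{grading restrictions}: weights are bounded below and weight spaces are finite-dimensional.

It is convenient to double the points. A bulk point gives two \emph{legs} $z_i$ and $\zeta_i=\bar z_i$, and a boundary point gives one leg $r_i$. In the open case all legs lie in one plane, and we put $Y=M_\C^{2l+n}$. In the closed case the $z_i$ lie in one plane and the $\zeta_i$ in a second, and we put $Y=M^l_\C\times M^l_\C$. Complex conjugation is then understood to exchange the two planes. In both cases the actual configurations form a connected, maximal totally real submanifold $Y_\R\subset Y$. We denote the legs by $x_a$. A \emph{correlation function} is a function $G(x)=\langle v',m(v;x)\rangle$ on $Y_\R$.

A vertex operator algebra $(U,\one,\omega)$ of central charge $c$ gives an open-closed field algebra $(U\otimes U,U)$, with $V_{cl}=U\otimes U$ and $V_{op}=U$ \cite[Section 1.5]{Ko2}.

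\begin{lemma}\label{ward}
Let $A$ be an open-closed field algebra with a homomorphism $(U\otimes U,U)\to A$. Then $V_{op}$ is a $U$-module and $V_{cl}$ is a $U\otimes U$-module, in such a way that the following holds. If $u\in U$ and $\varphi$ is a rational function on one of the planes with poles only at the legs and at $\infty$, then
\begin{equation}\label{ward-eq}
\sum_a m\big(u^{(a)}[\varphi]\,v;x\big)=u^{(\infty)}[\varphi]\,m(v;x).
\end{equation}
Here $a$ runs over the legs in that plane. If $\varphi=\sum_n\varphi_{a,n}(w-x_a)^n$, then $u^{(a)}[\varphi]=\sum_n\varphi_{a,n}u_n$ acts on the field at $x_a$, through the left copy of $U$ at a leg $z_i$ and the right copy at a leg $\zeta_i$. The operator $u^{(\infty)}[\varphi]$ is defined in the same way from the expansion at $\infty$.
\end{lemma}

\begin{proof}
Consider an open correlation function $G$. Let $G_u(w)$ be the result of adding the field $u\otimes\one$ at $w$ if $w\in\HH$, and the field $\one\otimes u$ at $\bar w$ if $\bar w\in\HH$. Apply \eqref{ope} to the cluster consisting of the new point. Around a bulk point this gives a power series in $w$ alone. Around a real point $p$ that is not a leg, it gives the same series
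\[
\sum_{k\ge0}\frac{(w-p)^k}{k!}\,\langle v',m(L(-1)^ku,v;p,x)\rangle
\]
in both half planes. So $G_u$ is holomorphic on the complement of the legs. In the closed case we add $u\otimes\one$ or $\one\otimes u$, according to the plane, and reach the same conclusion.

If $x$ is the single point $0$ and the vectors are homogeneous, then $G_u$ is a monomial by dilation covariance. This defines homogeneous operators $u_n$, $n\in\Z$. For general $x$, formula \eqref{ope} shows that the Laurent expansion of $G_u$ at $x_a$ is $\sum_n\langle v',m(u_n^{(a)}v;x)\rangle(w-x_a)^{-n-1}$. Together with translation covariance it shows that the expansion at $\infty$ is $\sum_n\langle v',u_nm(v;x)\rangle w^{-n-1}$. By the grading restrictions $G_u$ is rational, and \eqref{ward-eq} is the residue theorem for $\varphi G_u$. When the inputs are one field from $U$ and one arbitrary field, \eqref{ward-eq} is the Jacobi identity. The same case shows that the two copies of $U$ commute on $V_{cl}$.
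\end{proof}

\begin{defn}\label{def-inv}
A \emph{$U$-invariant open-closed field algebra} is an open-closed field algebra $A$ with a homomorphism $(U\otimes U,U)\to A$, such that the modes $L(0)$ of $\omega$ are the grading operators and the modes $L(-1)$ are $D_{op}$, $D^L$ and $D^R$.
\end{defn}

The open-closed field algebras over $U$ of \cite[Definition 1.25]{Ko2} are $U$-invariant. Applying \eqref{ope} to a one-point cluster gives
\begin{equation}\label{der}
\frac{\partial}{\partial x_a}m(v;x)=m\big(L^{(a)}(-1)v;x\big).
\end{equation}

\subsection{Strongly analytic open-closed field algebras}

Let $\tilde Y$ be the universal cover of $Y$. A \emph{channel} is a point $x^0\in Y_\R$ together with pairwise disjoint closed round discs $B_1,\dots,B_k$, where $k\ge0$. We require that complex conjugation permutes the discs and that no leg lies on their boundaries. Rotating the legs in $B_j$ once around its center gives a loop $\tau_j$ at $x^0$, the \emph{Dehn twist} of $B_j$. These loops commute, and they act on $\tilde Y$ as deck transformations.

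\begin{defn}\label{def-strong}
A $U$-invariant open-closed field algebra is \emph{analytic} if every correlation function $G$ is real analytic and its germs continue holomorphically along all paths in $Y$. We then regard $G$ as a function on $\tilde Y$. The algebra is \emph{strongly analytic} if moreover, for every $G$ and every channel, there are holomorphic functions $G_\lambda$ on $\tilde Y$, indexed by $\lambda\in(\R/\Z)^k$, such that
\begin{equation}\label{strong}
G=\sum_\lambda G_\lambda\ \text{ normally on }\tilde Y,\qquad G_\lambda\circ\tau_j=e^{2\pi i\lambda_j}G_\lambda .
\end{equation}
\end{defn}

Analyticity is the extension property required in \cite[Definition 1.13]{Ko2}. In the analytic case \eqref{ward-eq} and \eqref{der} hold on $\tilde Y$, by the identity theorem.

We shall often use two uniqueness statements. The coefficients of an absolutely convergent series $\sum_\lambda c_\lambda e^{2\pi i\bn\cdot\lambda}$ are recovered by taking means over $\bn\in\Z^k$. The coefficients of an absolutely convergent series $\sum_{\hh\in\R^k}c_\hh q^\hh$ are recovered by taking means over $\arg q\in\R^k$. In particular the $G_\lambda$ are unique.

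We say that $A$ has the \emph{weight property} if, for each $v$, the weights of the nonzero components of all the vectors $m(v;x)$ lie in finitely many classes modulo $\Z$. A condition of this kind is imposed on boundary fields in \cite[Definition 1.2]{Ko2}.

\begin{prop}\label{weight}
An analytic algebra with the weight property is strongly analytic.
\end{prop}

\begin{proof}
Fix $G$, a channel and an index $j$. After moving $x^0$ inside $Y_\R$, we may assume that \eqref{ope} applies to the cluster in $B_j$. Scale this cluster by a factor $q$. By \eqref{ope}, $G$ becomes a convergent series in powers $q^h$, or in powers $q^h\bar q^{\bar h}$ for a bulk cluster. This series continues $G$ along $\tau_j$, with $q$ and $\bar q$ independent. The exponents of $q$ lie in a finite set $\Lambda$ of classes modulo $\Z$. Hence $\prod_{\lambda\in\Lambda}(\tau_j-e^{2\pi i\lambda})G$ vanishes on an open subset of $Y_\R$, and therefore on $\tilde Y$. So the $\tau_j$ generate from $G$ a finite-dimensional space, on which they commute and are diagonalizable. This gives \eqref{strong} with a finite sum.
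\end{proof}

\subsection{Locally $C_1$-cofinite algebras}

For a graded submodule $W$ of $V_{op}$ or $V_{cl}$, let $C_1(W)$ be spanned by the vectors $u_{-1}w$, where $w\in W$ and $u\in U$ is homogeneous of positive weight. For $V_{cl}$ we use both copies of $U$. We call $A$ \emph{locally $C_1$-cofinite} if $V_{op}$ and $V_{cl}$ are sums of graded submodules $W$ with $\dim W/C_1(W)<\infty$. Under Kong's hypotheses on $V$, the space $V_{op}$ is a sum of irreducible modules and $V_{cl}$ is a sum of tensor products of irreducible modules \cite{HK2}, so this condition holds.

\begin{prop}\label{c1}
A locally $C_1$-cofinite $U$-invariant open-closed field algebra is analytic and has the weight property.
\end{prop}

\begin{proof}
We adapt the method of \cite{H2}. Take the inputs from fixed submodules $W_1,\dots,W_n$ as above. Choose homogeneous bases of complements of the $C_1(W_i)$, and let $e_1,\dots,e_N$ be their tensor products. Let $R$ be the ring generated by the $x_a$ and by the $(x_a-x_b)^{-1}$ for legs in the same plane.

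Apply \eqref{ward-eq} with $\varphi=(w-x_a)^{-1}$. It expresses $\langle v',m(u^{(a)}_{-1}v;x)\rangle$ through correlation functions whose inputs have total weight smaller by at least $1$. The coefficients lie in $R$ and do not depend on $v'$. In the terms that come from $\infty$, the vector $v'$ is replaced by vectors whose weight is lower by a positive integer. By induction on the weight,
\begin{equation}\label{reduce}
\langle v',m(v;x)\rangle=\sum_i r_i(x)\langle v',m(e_i;x)\rangle+\cdots .
\end{equation}
Here $r_i\in R$ depends only on $v$. The omitted terms are an $R$-linear combination of functions $\langle v'',m(e_i;x)\rangle$, with $\wt v''\in\wt v'-\Z_{>0}$.

The homogeneous vectors of weight in $\wt v'-\N$ span a finite-dimensional space; in the closed case we lower the left and right weights separately. By \eqref{der} and \eqref{reduce}, $G$ is therefore an $R$-linear combination of the entries of a finite vector of correlation functions that satisfies a linear system $\partial_a\mathbf G=\Theta_a\mathbf G$ over $R$. Solving this system along rays shows that $\mathbf G$ is real analytic. It also shows that each germ of a solution extends to every ball about its base point that is contained in $Y$. Hence $A$ is analytic.

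Now consider a class of weights modulo $\Z$ that occurs in $m(v;x)$ for some $v\in W_1\otimes\dots\otimes W_n$. Choose $v'$ of minimal weight $h$ in this class among those that pair nontrivially with some such $m(v;x)$. For this $v'$ the omitted terms in \eqref{reduce} vanish. So $\mathbf G=(\langle v',m(e_i;x)\rangle)_i$ is a nonzero solution of a system $\partial_a\mathbf G=\Theta_a\mathbf G$ that does not depend on $v'$ or $h$. It is nonzero at a fixed point $x^0$ of the connected manifold $Y_\R$. By dilation covariance, $h$ is an eigenvalue of the matrix $\sum_ax_a^0\Theta_a(x^0)+\operatorname{diag}(\wt e_i)$. So at most $N$ classes occur. In the closed case we take $v'$ of minimal total weight, and use the left weights and the legs $z_i$ in the last step.
\end{proof}

\section{Operadic formulation}

\subsection{The sewing axiom}

We describe the elements of $\mathfrak S$ and $K$ by their doubles, as in \cite[Section 2.3]{Ko2}. A \emph{datum} $P$ consists of a point $x\in Y$, a biholomorphic germ $\phi_a:(\C,0)\to(\C,x_a)$ at each leg, and a germ $\phi_\infty(w)=w+O(1)$ at the point $\infty$ of each plane. Data are taken up to translation. A datum is \emph{real} if $x\in Y_\R$, the germs are compatible with complex conjugation, and $\phi_a'(0)>0$ at boundary legs. Up to the labelling of boundary punctures, the real data are the elements of $\mathfrak S$ in the open case and of $K$ in the closed case. The germs are inverse to the local coordinates. A datum is \emph{standard} if $\phi_a(w)=x_a+w$ and $\phi_\infty(w)=w$.

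On the canonical section of the line bundle, Kong's map $\nu=\nu_A$ is
\begin{equation}\label{nu}
\nu(P)(v)=R_\infty(\phi_\infty)\,m\Big(\prod_aR_a(\phi_a)\,v;\,x\Big).
\end{equation}
Here $R_a$ and $R_\infty$ are Huang's changes of coordinates, written $e^{-L_+(A)}a_0^{-L(0)}$ and $e^{-L_-(B)}$ in \cite[Section 2.5]{Ko2}. In the closed case there is one factor $R_\infty$ for each plane. If $A$ is analytic, then \eqref{nu} also defines $\nu$ on all data, as a multivalued holomorphic function.

For $\eta=\sum\eta_nw^{n+1}\partial_w$ put $L(\eta)=\sum\eta_nL(n)$. We use three standard properties, which follow from the Virasoro relations together with \eqref{ward-eq} and \eqref{der}; see \cite[Chapters 4 and 5]{H1}.

\begin{itemize}
\item[(R1)] The operators $R_a(\phi)$ and the transpose of $R_\infty(\phi)$ are invertible, and each vector lies in a finite-dimensional subspace that they preserve. For homogeneous $v$, the vector $R_a(\phi)v$ is $\phi'(0)^{\wt v}$ times a polynomial in $\phi'(0)^{-1}$ and the higher derivatives of $\phi$. The matrix elements of $R_\infty(\phi)$ are polynomials in the coefficients of $\phi$.
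\item[(R2)] For a family of data $P_t$, with a dot denoting $\partial_t$,
\[
\partial_t\nu(P_t)=\nu(P_t)\sum_aL^{(a)}(\dot\phi_a/\phi_a')-L^{(\infty)}(\dot\phi_\infty/\phi'_\infty)\,\nu(P_t).
\]
\item[(R3)] For a rational vector field $\eta$ with poles only at the legs and at $\infty$,
\[
\nu(P)\sum_aL^{(a)}(\phi_a^*\eta)-L^{(\infty)}(\phi_\infty^*\eta)\,\nu(P)=\kappa\,\nu(P),
\]
where the scalar $\kappa$ depends only on $c$, $P$ and $\eta$.
\end{itemize}

To sew, we choose legs $p_1,\dots,p_k$ of $P$, called \emph{slots}, with germs $\phi_j$. For each slot we take a plane $Q_j$ with legs, whose germ at $\infty$ we call $\psi_j$. In the real case, a boundary slot receives the double of an element of $\mathfrak S$, and a conjugate pair of slots receives the two planes of an element of $K$. The data are \emph{sewable} if there are radii $\rho_j$ with the following properties:
\begin{itemize}
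\item $\phi_j$ is univalent near $\{|w|\le\rho_j\}$, and $\psi_j$ is univalent near $\{|w|\ge\rho_j\}$;
\item the images of these sets contain no other legs;
\item the discs $\phi_j(\{|w|\le\rho_j\})$ are pairwise disjoint.
\end{itemize}
Then, for some $\epsilon>0$ and all $q_j$ with $0<|q_j|<1+\epsilon$, we can identify $\phi_j(q_jw)$ with $\psi_j(w)$ and uniformize. This gives a datum $P\circ_qQ$. We omit $q$ when all $q_j=1$. The \emph{sewing series} is the formal series
\[
S(q)=\sum_{\hh\in\R^k}q^\hh\,\big\langle v',\nu(P)\big(\dots,\pr_{h_j}\nu(Q_j)(\dots),\dots\big)\big\rangle .
\]
For a conjugate pair of slots, the two exponents are the left and the right weight.

We need the following results of Huang \cite[Chapters 3, 5 and 6]{H1}. The sewn datum depends holomorphically on $q$ and on any holomorphic parameters of $P$ and $Q$. Sewing the canonical sections of $\tilde K^c$ gives the canonical section times a number $\gamma\ne0$. Every vertex operator algebra is an algebra over $\tilde K^c$. In particular, let $\Gamma(q)$ be the sewing series of the universal Virasoro vertex operator algebra, with all inputs equal to $\one$ and with $v'=\one'$. It is a power series with constant term $1$, and it converges absolutely to $\gamma$ for all sewable data, real or not.

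The map $\nu_A$ is smooth in the sense of \cite[Section 1.1]{Ko1}: its matrix elements are smooth in the points, and depend on the germs as in (R1). It respects identities, permutations and rescalings. So it is a Swiss-cheese algebra \cite[Definitions 2.13 and 2.23]{Ko2} if and only if it satisfies the \emph{sewing axiom}: for all sewable real data,
\begin{equation}\label{sew}
S(1)\ \text{ converges absolutely to }\ \gamma\,\langle v',\nu(P\circ Q)(v)\rangle .
\end{equation}

\subsection{From strong analyticity to sewing}

\begin{prop}\label{suff}
If $A$ is strongly analytic, then $\nu_A$ satisfies the sewing axiom.
\end{prop}

\begin{proof}
Fix sewable real data, and translate each $Q_j$ so that its boundary legs are nonnegative. Write $\phi_j(\xi)=p_j+a_j\xi+\cdots$. For $|t|<2$ define $P_t$ and $Q_{j,t}$ by replacing $\phi_j$ and $\psi_j$ with
\[
\phi_{j,t}(\xi)=p_j+t^{-1}\big(\phi_j(t\xi)-p_j\big),\qquad \psi_{j,t}(w)=t\,\psi_j(w/t).
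\]
At $t=0$ these are $p_j+a_j\xi$ and $w$. For small $\epsilon$, the datum $P_t\circ_qQ_t$ is defined on
\[
\Delta=\{|t|<2,\ 0<|q_j|<\epsilon\}\cup\{t=1,\ 0<|q_j|<1+\epsilon\}.
\]
Put $N(t,q)=\langle v',\nu(P_t\circ_qQ_t)(v)\rangle$, a holomorphic function of $t$ and $\log q$ obtained by continuation from real data. Let $S(t,q)$ and $\Gamma(t,q)$ be the sewing series of $P_t$ and $Q_t$. Their coefficients are polynomials in $t$. We regard $N$ and $S$ as linear functions of $v'\otimes v$, and we take these vectors homogeneous.

\medskip\noindent\emph{Step 1: the expansion of $N$.}
Let $x(t,q)$ be the legs of the sewn datum. By (R1), $N$ is a finite sum of terms $q^{\mathbf d}\,C(t,q)\,G(x(t,q))$. Here $\mathbf d\in\R^k$, the function $C$ is holomorphic and single-valued, and $G$ is a correlation function. At $t=0$ the legs $y_b$ of $Q_j$ are placed at $p_j+a_jq_jy_b$. So turning $q_j$ once around $0$ acts on $x(t,q)\in\tilde Y$ by the Dehn twist $\tau_j$ of a channel.

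By \eqref{strong}, $N$ is a normally convergent sum $\sum_{\lambda\in[0,1)^k}q^\lambda N_\lambda(t,q)$ in which each $N_\lambda$ is single-valued. Expand each $N_\lambda$ in a Laurent series in $q$ and use Cauchy's estimates. We obtain
\begin{equation}\label{Nexp}
N(t,q)=\sum_{\hh\in\R^k}b_\hh(t)\,q^\hh ,
\end{equation}
which converges normally on $\Delta$. Each $b_\hh$ is holomorphic for $|t|<2$.

\medskip\noindent\emph{Step 2: the case $t=0$.}
Take $q$ small and such that the data are real. Apply \eqref{ope} at the first slot, or at the first conjugate pair of slots, and compare with \eqref{Nexp}. By uniqueness of coefficients, the coefficient of $q_1^{h_1}$ in \eqref{Nexp} is the correlation function in which $\pr_{h_1}\nu(Q_{1,0})$ is inserted at $p_1$. Repeating this at the other slots shows that \eqref{Nexp} equals $S(0,q)$ as a formal series when $t=0$.

\medskip\noindent\emph{Step 3: the uniformizing maps.}
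Let $F(z)=z+O(1/z)$ and $F_j(y)=H_j(q_jy)$ be the uniformizing maps on the parts of the sewn surface that come from $P$ and from $Q_j$. In the variable $\xi=q_jw$ they satisfy
\begin{equation}\label{unif}
F\big(\phi_{j,t}(\xi)\big)=H_j\big(q_j\psi_{j,t}(\xi/q_j)\big),\qquad
q_j\psi_{j,t}(\xi/q_j)=\xi+\sum_{n\ge1}c_{j,n}(tq_j)^n\xi^{1-n},
\end{equation}
with constants $c_{j,n}$. Let $F^{[n]}$ and $H_j^{[n]}$ be their coefficients of $t^n$. Then $F^{[0]}(z)=z$ and $H_j^{[0]}(\xi)=p_j+a_j\xi$. For $n\ge1$, equation \eqref{unif} gives
\[
F^{[n]}(p_j+a_j\xi)-H^{[n]}_j(\xi)=E_{j,n}(\xi).
\]
Here $E_{j,n}$ is a finite sum of derivatives of earlier coefficients, multiplied by elements of $\C[q][\xi,\xi^{-1}]$.

The function $F^{[n]}$ is holomorphic outside small discs about the slots and vanishes at $\infty$, while $H_j^{[n]}$ is holomorphic inside the $j$-th disc. By induction and Liouville's theorem, $F^{[n]}$ is the sum of the principal parts of the $E_{j,n}$ at the slots in its plane. Thus $F^{[n]}$ and $H^{[n]}_j$ are rational functions that depend polynomially on $q$.

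Consider the vector fields $\alpha=(\dot F/F')\partial_z$ and $\beta_j=(\dot F_j/F_j')\partial_y$. At each order in $t$, the field $\alpha$ is rational, vanishes at $\infty$, has poles only at the slots, and is polynomial in $q$. At each order in $t$ we also have
\begin{equation}\label{beta}
\beta_j=\sum_{n\ge-1}\beta_{j,n}(q)\,q_j^n\,y^{n+1}\partial_y,\qquad \beta_{j,n}\in\C[q],
\end{equation}
and this series converges for small $q$.

\medskip\noindent\emph{Step 4: a differential equation.}
The germs of the sewn datum are $F\circ\phi_a$, $F_j\circ\phi_b$ and $F\circ\phi_\infty$. Here $a$ runs over the legs of $P$ that are not slots, and $b$ over the legs of $Q_j$. By (R2) we have $\partial_tN=N\circ\mathcal L$, where
\[
\mathcal L=\sum_aL^{(a)}(\phi_a^*\alpha)+\sum_{j,b}L^{(b)}(\phi_b^*\beta_j)-L^{(\infty)}(\phi_\infty^*\alpha)^{\mathrm T}
\]
acts on $v'\otimes v$. At each order in $t$, it sends a vector to a finite combination of vectors whose coefficients are convergent Laurent series in $q$.

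We claim that, as formal series in $t$ and $q$,
\begin{equation}\label{ode}
\partial_tS=S\circ\mathcal L+\kappa S,
\end{equation}
where the scalar series $\kappa$ depends only on $c$ and the data.

Let $S_{j,n}$ be the sewing series with $L^{(j)}(n)$ inserted to the left of $\pr_{h_j}$. Since $L(n)$ lowers weights by $n$, this is $q_j^n$ times the series with $L(n)$ inserted to the right of $\pr_{h_j}$. For a vector field
\[
\eta=\sum_n\eta_n\xi^{n+1}\partial_\xi=\sum_n\eta_nq_j^nw^{n+1}\partial_w
\]
put $S_j[\eta]=\sum_n\eta_nS_{j,n}$. It can be computed by letting $\eta$ act on $P$ in the coordinate $\xi$, or on $Q_j$ in the coordinate $w$. For the vector fields below, at each order in $t$, the $\eta_n$ lie in $\C[q]$ and vanish for $n\ll0$. The exponents of $q_j$ in $S_{j,n}$ are at least $n$ minus a constant. So every coefficient of $S_j[\eta]$ is a finite sum.

Differentiating \eqref{unif} in $t$ gives an identity of vector fields on the $j$-th neck:
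\[
\phi_{j,t}^*\alpha+\dot\phi_{j,t}/\phi_{j,t}'=\psi_{j,t}^*\beta_j+\dot\psi_{j,t}/\psi'_{j,t}.
\]
Applying (R2) to $P_t$ and to the $Q_{j,t}$, we get
\[
\partial_tS=\sum_j\Big(S_j[\dot\phi_{j,t}/\phi'_{j,t}]-S_j[\dot\psi_{j,t}/\psi'_{j,t}]\Big)
=\sum_j\Big(S_j[\psi_{j,t}^*\beta_j]-S_j[\phi_{j,t}^*\alpha]\Big).
\]
Now apply (R3) to $\alpha$ on $P_t$, and to each term of \eqref{beta} on $Q_{j,t}$. This moves the vector fields to the remaining legs and to $\infty$, and it proves \eqref{ode}.

\medskip\noindent\emph{Step 5: conclusion.}
In the Virasoro vertex operator algebra, $\mathcal L$ annihilates $\one'\otimes\one\otimes\dots\otimes\one$. Indeed, it involves only $L(n)$ with $n\ge-1$ on the inputs, and only $L(n)$ with $n\le-2$ at $\infty$. Hence $\partial_t\Gamma=\kappa\Gamma$, and $\Gamma^{-1}S$ satisfies the same equation as $N$. This equation determines all $t$-derivatives at $t=0$ from the values at $t=0$. Those values agree by Step 2, since $\Gamma(0,q)=1$.

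Therefore $b_\hh(t)$ has the same Taylor series as the coefficient of $q^\hh$ in $\Gamma^{-1}S$, which is a polynomial in $t$. Setting $t=1$ gives
\[
S(1,q)=\Gamma(1,q)\sum_\hh b_\hh(1)q^\hh .
\]
Both factors converge absolutely at $q=1$, to $\gamma$ and to $\langle v',\nu(P\circ Q)(v)\rangle$ respectively. This proves \eqref{sew}.
\end{proof}

\subsection{From sewing to strong analyticity}

We use the theorem of Ahlfors and Bers \cite{AB} in the following form. For a compactly supported measurable $\mu$ with $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $f^\mu(z)=z+O(1/z)$ of $\C$ with $\partial_{\bar z}f^\mu=\mu\,\partial_zf^\mu$. It depends holomorphically on holomorphic parameters of $\mu$. If $\mu_n\to\mu$ in $L^1$, with supports in a fixed compact set and $\sup_n\|\mu_n\|_\infty<1$, then $f^{\mu_n}\to f^\mu$ locally uniformly.

Fix $x^0\in Y_\R$. Let $D_1,\dots,D_N$ be disjoint closed round discs that avoid the legs. They lie in $\HH$ in the open case, and in the first plane in the closed case. Let $D_i^*$ be the complex conjugate of $D_i$. For $\bs=(s_1,s_1',\dots,s_N,s_N')\in\D^{2N}$ put
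\[
\mu(\bs)=\sum_i\big(s_i1_{D_i}+s_i'1_{D_i^*}\big),\qquad \Phi(\bs)=f^{\mu(\bs)}(x^0)\in Y .
\]
In the closed case $f^\mu$ is taken separately on each plane. The map $\Phi$ is holomorphic. We call $\bs$ \emph{real} if $s_i'=\bar s_i$ for all $i$; then $\Phi(\bs)\in Y_\R$.

\begin{lemma}\label{lift}
Let $x(t)$, $0\le t\le1$, be a smooth path in $Y$ with $x(0)=x^0$. Let $E$ be a closed set of measure zero that contains the legs of $x^0$ and is stable under conjugation. Then there are discs $D_i$ disjoint from $E$ and a continuous path $\bs(t)$ in $\D^{2N}$ such that $\bs(0)=0$, $\Phi(\bs(t))=x(t)$, and $\Phi$ is a submersion at each $\bs(t)$.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported isotopy $g_t$ with $g_0=\mathrm{id}$ and $g_t(x^0)=x(t)$. Let $\chi$ be a smooth function with small support and $\chi(0)=1$. For $\ell\in\C^{\dim Y}$ with $|\ell|\le\delta$, where $\delta$ is small, the map
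\[
g_{t,\ell}=\Big(\mathrm{id}+\sum_a\ell_a\,\chi(\,\cdot-x_a(t))\Big)\circ g_t
\]
is a compactly supported diffeomorphism that takes $x^0$ to $x(t)+\ell$. Its Beltrami coefficient $\mu_{t,\ell}(z)$ is holomorphic in $\ell$ and uniformly continuous in $(t,\ell,z)$. It is supported in a fixed disc $|z|<R$, and its modulus is bounded by a constant less than $1$. By uniqueness, $g_{t,\ell}=f^{\mu_{t,\ell}}$.

Given $\varepsilon>0$, Vitali's covering theorem provides finitely many disjoint closed discs $D_i$ of radius less than $\varepsilon$, avoiding $E$, such that the $D_i$ and $D_i^*$ cover $\{|z|<R\}$ up to measure $\varepsilon$. Let $\bs(t,\ell)$ list the values of $\mu_{t,\ell}$ at the centers of these discs. As $\varepsilon\to0$, we have $\mu(\bs(t,\ell))\to\mu_{t,\ell}$ in $L^1$, uniformly in $(t,\ell)$. Hence $\Phi(\bs(t,\ell))\to x(t)+\ell$ uniformly.

These maps are holomorphic in $\ell$. So for small $\varepsilon$ their derivatives in $\ell$ are close to the identity on $|\ell|\le\delta/2$. By the contraction principle, the equation $\Phi(\bs(t,\ell))=x(t)$ has a unique solution $\ell(t)$ in this ball. It is continuous in $t$, and $\ell(0)=0$. Take $\bs(t)=\bs(t,\ell(t))$.
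\end{proof}

For $|s|<1$, let $Q(s)\in K(0)$ be the sphere without inputs whose germ at $\infty$ is $w+s/w$. By (R1), (R2) and homogeneity,
\begin{equation}\label{vac}
\nu(Q(s))=\sum_{n,n'\ge0}s^n\bar s^{\,n'}\,u^{n}\otimes u^{n'},\qquad u^n\in U_{(2n)},\quad u^0=\one,\quad u^1=-\omega .
\end{equation}
Give a real datum an extra bulk point at the center of $D_i$, with the affine germ that maps the unit disc onto $D_i$. Then $Q(s_i)$ can be sewn there. On the unit circle $w+s/w$ agrees with $w+s\bar w$, whose Beltrami coefficient is $s$. So the sewn surface is uniformized by $f^{\mu(\bs)}$. This is Schiffer's variation.

\begin{prop}\label{nec}
If $\nu_A$ satisfies the sewing axiom, then $A$ is strongly analytic.
\end{prop}

\begin{proof}
\emph{Step 1: $A$ is analytic.}
Fix a correlation function $G$, a point $x^0\in Y_\R$ and a smooth path $x(t)$ starting at $x^0$. Choose discs by Lemma \ref{lift}, with $E$ the set of legs. Start from the standard datum at $x^0$, and sew $Q(s_i)$ into each $D_i$.

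By \eqref{vac}, the terms of the sewing series are the terms of a power series in $\bs$. By \eqref{sew}, this series converges absolutely for all real $\bs\in\D^{2N}$. \emph{It therefore converges on the whole polydisc.} For real $\bs$ its sum is
\begin{equation}\label{schiffer}
\gamma(\bs)\,\Big\langle v',R_\infty(f^{\mu(\bs)})\,m\Big(\prod_aR_a\big(f^{\mu(\bs)}(x^0_a+\cdot\,)\big)v;\ \Phi(\bs)\Big)\Big\rangle .
\end{equation}
The function $\gamma(\bs)$ is also a convergent power series on $\D^{2N}$, and it has no zeros. By (R1), the operators in \eqref{schiffer} and their inverses are holomorphic on $\D^{2N}$ and act on finite-dimensional spaces. Apply the inverses to $v$ and $v'$, and divide by $\gamma$. We obtain a holomorphic function $\Psi$ on $\D^{2N}$ with
\[
\Psi(\bs)=G(\Phi(\bs))\qquad\text{for real }\bs .
\]

Since $\Phi$ is a submersion at $0$, so is its restriction from real $\bs$ to $Y_\R$. Thus $G$ is real analytic at $x^0$, and $\Psi=G\circ\Phi$ on a complex neighborhood of $0$. The form $d\Psi\wedge\bigwedge_ad\Phi_a$ vanishes near $0$, and hence on $\D^{2N}$. So near each $\bs(t)$ we can write $\Psi=G_t\circ\Phi$ for a unique holomorphic germ $G_t$ at $x(t)$. These germs continue $G$ along $x(t)$.

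Thus $G$ continues along all smooth paths. After reparametrization this includes the piecewise smooth ones. By the monodromy theorem, every germ so obtained extends to each ball in $Y$ about its base point, so $G$ continues along all paths.

\medskip\noindent\emph{Step 2: the expansion \eqref{strong}.}
Fix a channel $(x^0;B_1,\dots,B_k)$ and a point $X\in\tilde Y$, represented by a smooth path from $x^0$. We may take the inputs homogeneous. Let $T_j$ be the union of the center of $B_j$ and the segments that join it to the legs in $B_j$. Apply Lemma \ref{lift} to the path, with $E$ the union of the $T_j$ and all the legs. Let $\tilde\Phi:\D^{2N}\to\tilde Y$ be the lift of $\Phi$. It is a submersion at a point that it maps to $X$.

Choose Jordan domains $\Omega_j\supset T_j$ with analytic boundary, whose closures lie in the interior of $B_j$ and avoid all $D_i$ and $D_i^*$. For this we can use level curves of the Green function of the complement of $T_j$, or a small circle if $T_j$ is a point. Let $\phi_j:\D\to\Omega_j$ be Riemann maps. We make these choices compatibly with conjugation.

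Let $P$ be obtained from the standard datum at $x^0$ by replacing the legs in $\Omega_j$ with one slot, with germ $\phi_j$. Let $Q_j$ have the identity germ at $\infty$, and the germs $\phi_j^{-1}(x_b^0+\cdot\,)$ for the legs $x_b^0\in\Omega_j$. Then $P\circ Q$ is the standard datum at $x^0$. The datum $P\circ_qQ$ has these legs at $\phi_j(q_j\phi_j^{-1}(x_b^0))$. Turning $q_j$ once around $0$ performs a full twist of the legs in $B_j$, which is $\tau_j$.

Now sew the $Q_j$ and the $Q(s_i)$ into $P$ simultaneously. By \eqref{sew}, the sewing series has the form $\sum_\hh q^\hh C_\hh(\bs)$. It converges normally for $0<|q_j|<1+\epsilon$ and $\bs\in\D^{2N}$, because the weights are bounded below. For real data its sum is $\gamma$ times the value of $\nu$ on the sewn datum. By Step 1 both sides are holomorphic in $(\log q,\bs)$, so they agree everywhere.

Put $\log q=2\pi i\bn$ with $\bn\in\Z^k$. The legs of the sewn datum are then $\tau^\bn\tilde\Phi(\bs)$. Its germs are those in \eqref{schiffer}, and their branches contribute a factor $e^{2\pi i\bn\cdot\mathbf d}$, where $d_j$ is the sum of the weights at the legs in $B_j$. Remove $\gamma$ and the operators $R_a$, $R_\infty$ as in Step 1, and collect the terms according to the class $\lambda$ of $\hh-\mathbf d$. This gives
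\[
G\big(\tau^\bn\tilde\Phi(\bs)\big)=\sum_\lambda e^{2\pi i\bn\cdot\lambda}\,\Psi_\lambda(\bs)\qquad(\bn\in\Z^k),
\]
where $\sum_\lambda\Psi_\lambda$ converges normally on $\D^{2N}$.

Compose with a local section of $\tilde\Phi$. We obtain holomorphic functions $G_\lambda$ near $X$, with a normally convergent sum, such that $G\circ\tau^\bn=\sum_\lambda e^{2\pi i\bn\cdot\lambda}G_\lambda$ for all $\bn$. By uniqueness of coefficients, these local functions glue to functions on $\tilde Y$ and satisfy $G_\lambda\circ\tau_j=e^{2\pi i\lambda_j}G_\lambda$.
\end{proof}

\subsection{The isomorphism theorem}

A smooth Swiss-cheese algebra \emph{over $U$} is one equipped with a homomorphism from the Swiss-cheese algebra $(U\otimes U,U)$. In \cite{Ko2} this homomorphism is injective, but we do not need that. In both categories of Theorem \ref{main}, the morphisms are the pairs of grading-preserving linear maps that commute with the operations and with the given homomorphisms.

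\begin{prop}\label{conv}
Every smooth Swiss-cheese algebra $\nu$ over $U$ equals $\nu_A$ for a unique $U$-invariant open-closed field algebra $A$.
\end{prop}

\begin{proof}
The maps $m$ must be the values of $\nu$ on standard data, which proves uniqueness. Define them in this way.

Consider data with one input, placed at $0$. Let $\rho(\phi)$ be the value of $\nu$ when the germ at $0$ is $\phi$ and the germ at $\infty$ is the identity. Let $\rho_\infty(\psi)$ be its value when the germ at $0$ is the identity and the germ at $\infty$ is $\psi$. The series $\Gamma$ equals $1$ when all the $\psi_j$ are translations, and also when $P$ has a single input with an affine germ. So the sewing axiom gives \eqref{ope}. It also shows that $\rho$ and $\rho_\infty$ respect composition of germs, and that
\[
\nu(P)(v)=\rho_\infty(\phi_\infty)\,m\Big(\prod_a\rho(\phi_a)v;x\Big).
\]

By smoothness and rescaling, the matrix elements of $\rho$ and $\rho_\infty$ are homogeneous polynomials in the coefficients of the germs, apart from the powers of $\phi'(0)$. These representations are therefore the exponentials of their derivatives at the identity. With the signs of (R2), the derivatives define operators $\Lambda(n)$ for $n\ge0$ and for $n\le-1$ respectively. On $V_{cl}$ there are a left and a right family of them. The operators $\Lambda(0)$ are the gradings, and the operators $\Lambda(-1)$ generate the translations. Hence $m$ is an open-closed field algebra with a homomorphism from $(U\otimes U,U)$, and Lemma \ref{ward} applies. It remains to prove that $\Lambda(n)=L(n)$.

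Take the standard datum with one input at $0$, and sew $Q(s)$ into a disc of center $p$ and small radius $r$. Apply $\partial/\partial s$ to \eqref{sew} at $s=0$. By \eqref{vac}, the sewing series gives $-r^2\sum_nL(n)p^{-n-2}$. On the other side $\gamma=1+O(|s|^2)$, and $\partial_sf^\mu=r^2/(z-p)$ at $s=0$. We have
\[
\frac1{z-p}=-\sum_{n\ge-1}p^{-n-2}z^{n+1}\ \text{ near }0,\qquad
\frac1{z-p}=\sum_{n\le-2}p^{-n-2}z^{n+1}\ \text{ near }\infty .
\]
So the other side gives $-r^2\sum_n\Lambda(n)p^{-n-2}$. This proves the claim on $V_{op}$ and for the left operators on $V_{cl}$. For the right operators we apply $\partial/\partial\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The first statement of the theorem is Propositions \ref{suff} and \ref{nec}. With Proposition \ref{conv}, they show that the functor is bijective on objects. A morphism of $U$-invariant algebras commutes with the $L(n)$, and hence with \eqref{nu}. Conversely, a morphism of Swiss-cheese algebras commutes with the values on standard data. So the functor is bijective on morphisms. The corollary follows from the theorem and Propositions \ref{weight} and \ref{c1}.
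\end{proof}

\begin{rema}
The arguments for closed correlation functions do not involve $V_{op}$. So the same criterion decides when a conformal full field algebra is an algebra over $\tilde K^c\otimes\overline{\tilde K^{\bar c}}$.
\end{rema}

\section{Examples}

\subsection{Algebras with a prescribed correlation function}

Let $U$ be the Virasoro vertex operator algebra of central charge $2$. For $h>0$ the Verma module $M(h)$ is irreducible, and isomorphic to its contragredient, by the Kac determinant formula.

We recall the standard description of Virasoro conformal blocks \cite{BPZ,T}. Attach to each of finitely many points $x_a$ either $U$ or a module $M(h_a)$, and attach $M(h_\infty)$ to $\infty$. The identities \eqref{ward-eq} and \eqref{der} express each matrix element as $\mathcal Df$. Here $f$ is the \emph{primary} matrix element, in which all vectors are highest weight vectors or $\one$, and $\mathcal D$ is a differential operator with coefficients in $\C[x_a,(x_a-x_b)^{-1}]$. Conversely, suppose that at least two of the points $x_a$ carry Verma modules. Then every translation invariant holomorphic germ $f$ of those points, homogeneous of degree $h_\infty-\sum h_a$, comes from a unique solution of \eqref{ward-eq} and \eqref{der}.

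For a bulk point $z$ and a boundary point $r$, put
\[
\theta=\frac1{2i}\log\frac{z-r}{\zeta-r},\qquad \im z=\frac{z-\zeta}{2i}.
\]
On $Y_\R$ we have $\theta=\arg(z-r)\in(0,\pi)$. Paths in $Y$ give paths of $\theta$ in $\C\setminus\pi\Z$, and every such path of $\theta$ arises in this way.

\begin{prop}\label{build}
Let $\mathcal B\subset(0,2)$ be a countable set whose elements are distinct modulo $\Z$. Let $g_\beta$, $\beta\in\mathcal B$, be holomorphic functions on the strip $-\pi/2<\re\theta<3\pi/2$ whose sum converges normally there. Put
\[
g(\theta)=\sum_{\beta\in\mathcal B}(\sin\theta)^\beta g_\beta(\theta).
\]
Then there is a $U$-invariant open-closed field algebra $A(g)$ that has $(\im z)^{-2}g(\theta)$ as a correlation function. It is analytic if and only if $g$ continues along all paths in $\C\setminus\pi\Z$. It has the weight property if $\mathcal B$ is finite.
\end{prop}

\begin{proof}
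Let $M_1$ and $M_2$ be copies of $M(1)$, and put
\[
V_{cl}=(U\otimes U)\oplus\big(M(1)\otimes M(1)\big),\qquad
V_{op}=U\oplus M_1\oplus W\oplus M_2,\qquad
W=\bigoplus_{h\in\mathcal B+\N}M(h).
\]
The grading restrictions hold. Call a field \emph{essential} if it lies in a summand other than $U\otimes U$ or $U$. A correlation function with no essential input is that of $(U\otimes U,U)$. If there is one essential input, and it is a boundary field or the correlation function is closed, we use the module vertex operators. There are three further nonzero cases, each with any number of inessential inputs. We specify them by their primary matrix elements $f$.
\begin{itemize}
\item[(a)] An essential bulk field at $z$, with output in $M(h)\subset W$: here $f=(\im z)^{h-2}$.
\item[(b)] A field in $M(h)\subset W$ at $r'$ and a field in $M_1$ at $r$, with output in $M_2$: here $f=C^\pm_h|r'-r|^{-h}$, where $\pm$ is the sign of $r'-r$.
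\item[(c)] An essential bulk field at $z$ and a field in $M_1$ at $r$, with output in $M_2$: here $f=(\im z)^{-2}g(\theta)$.
\end{itemize}
The constants $C_h^\pm$ are chosen below. All axioms except \eqref{ope} follow from \eqref{ward-eq} and \eqref{der}.

Give the essential bulk fields and $W$ the degree $(1,0)$, give $M_1$ the degree $(0,1)$, and give $M_2$ the degree $(1,1)$. All products respect this grading. So both sides of \eqref{ope} vanish unless the total degree lies in $\{0,1\}^2$.

In the remaining cases, scale the cluster in \eqref{ope} by $q$ and regard the left side as a formal series in $q$; for a bulk cluster we use two independent variables. This series satisfies \eqref{ward-eq} and \eqref{der}, with the rational coefficients expanded in $q$. Indeed, we can apply \eqref{ward-eq} to the outer and to the inner correlation function, and the terms at $p$ cancel. So the series is obtained from its primary series by the same operator $\mathcal D$ as the right side of \eqref{ope}. The expansions of the coefficients of $\mathcal D$ converge in the domain of \eqref{ope}. It therefore suffices to show that the primary series converges normally to $f$ on a complex neighborhood of that domain.

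If the cluster contains no essential field, the primary series has one term. The same is true if the cluster contains all the essential fields and is of the same type, open or closed, as the whole correlation function.

Suppose that a boundary cluster contains just one essential field, a boundary field, or that a bulk cluster contains the essential bulk field. Then the primary series is a Taylor series of $f$. In cases (a) and (b) it converges because $f$ is a power of a difference of legs. In case (c) the ratio $(z-r)/(\zeta-r)$ is never positive on the relevant disc or bidisc. So $0<\re\theta<\pi$ there, and $f$ is holomorphic.

It remains to treat case (c) when a boundary cluster with center $p$ contains $z$ but not $r$. Let $p>r$. By translation and dilation covariance, the summand $M(h)$ of $W$ contributes $C_h^+(\im z)^{-2}\mathcal F_h(\theta)$ to the primary series. Here $\mathcal F_h=\theta^h(1+O(\theta))$ is a formal series that does not depend on $p$. There are unique constants $C_h^+$ such that
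\[
\sum_{n\in\N}C^+_{\beta+n}\mathcal F_{\beta+n}(\theta)=(\sin\theta)^\beta g_\beta(\theta)\qquad(\beta\in\mathcal B)
\]
as formal series. With this choice, the primary series is the sum over $\beta$ of the $q$-expansions of $(\im z)^{-2}(\sin\theta)^\beta g_\beta(\theta)$. For $|q|\le1+\epsilon$, both $z-r$ and $\zeta-r$ lie in the right half plane. Hence $|\re\theta|<\pi/2$, and $q^{-1}\sin\theta$ is holomorphic without zeros. The series converges by the hypothesis on the $g_\beta$ and Cauchy's estimates. For $p<r$ we use $\pi-\theta$ in the same way, and this determines the $C_h^-$.

The last two assertions follow from the list of correlation functions.
\end{proof}

\subsection{Proof of Theorem \ref{examples}}

Chirality splitting \cite[Definition 1.25]{Ko2} concerns $\mathbb Y_{cl\text{-}op}(u;z,\zeta)v$, the extension to $z\in\HH$, $\bar\zeta\in\HH$ of the product of a bulk field $u$ at $z$ and a boundary field $v$ at $0$. For $u=u^L\otimes u^R$, it asks that this be a product $\mathcal Y^{(1)}(u^L,z)\mathcal Y^{(2)}(u^R,\zeta)v$ of intertwining operators when $|z|>|\zeta|$. It also asks that it be a product in the opposite order when $|\zeta|>|z|$. As usual, the real parts of the weights of the intermediate modules are bounded below.

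\paragraph{The algebra $A_1$.}
Take $\mathcal B=\{1\}$ and $g=\sin\theta/(\theta-10)$. All weights of $A_1=A(g)$ are integers. Since $g$ has a pole at $10\notin\pi\Z$, the algebra is not analytic. By Theorem \ref{main}, $\nu_{A_1}$ is not a Swiss-cheese algebra.

\paragraph{The algebra $A_2$.}
The functions $e^{ia\theta}$ with $a\in[0,1]$ span a dense subspace of the entire functions, since their divided differences at $a=0$ approximate the monomials. So for $k\ge1$ we can choose a finite sum $p_k=\sum_ac_{k,a}e^{ia\theta}$, with $a\in[0,1]$, such that
\[
|p_k(\theta)-e^{-k(\theta+\pi)}|\le2^{-k}\qquad\text{for }|\theta|\le k .
\]
Choose $0<\delta_k\le1/4$ with $\delta_k\sum_a|c_{k,a}|\le2^{-k}$. Then choose $\beta_k\in(0,1)$ so that the numbers $\beta_k+n\delta_k$, for $k\ge1$ and $0\le n\le3$, are distinct modulo $\Z$. Let $\mathcal B$ be the set of these numbers. Put
\[
E_\pm=1-e^{\pm2i\theta}=2\sin\theta\,e^{\pm i(\theta-\pi/2)},\qquad
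g=\sum_kp_k(\theta)\,(2\sin\theta)^{\beta_k}\big(1-E_+^{\delta_k}\big)\big(1-E_-^{2\delta_k}\big).
\]
Multiplying out, $g$ has the form required in Proposition \ref{build}. Each $g_\beta$ is $p_k$ times an entire function that is bounded above and below on compact sets, uniformly in $k$. The sum of the $g_\beta$ converges normally on the strip, because $\re\theta+\pi>\pi/2$ there. Let $A_2=A(g)$.

On a compact subset of the universal cover of $\C\setminus\pi\Z$, the $k$-th term of $g$ is $O(\delta_k\sum_a|c_{k,a}|)=O(2^{-k})$. So $A_2$ is analytic.

Consider the channel with one disc, which contains $z$ and $\bar z$ and lies to the right of $r$. By uniqueness, the eigenfunctions in \eqref{strong} would have to be the functions $(\im z)^{-2}(\sin\theta)^\beta g_\beta(\theta)$. Their sum diverges at $\theta=-3\pi/2$, since $|p_k(-3\pi/2)|\to\infty$. So $A_2$ is not strongly analytic, and $\nu_{A_2}$ is not a Swiss-cheese algebra.

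We now check chirality splitting. It is clear for inessential bulk fields. For an essential bulk field acting on $U$, it is the associativity of the intertwining operator in case (a). The only other nonzero action is on $M_1$.

Take $r=0$ and $|z|>|\zeta|$, so that $e^{-2i\theta}=\zeta/z$ lies in $\D$. Express $2\sin\theta$ and $E_+$ through $E_-$, and expand the powers of $E_-$. The $k$-th term of $g$ becomes a series in powers $(\zeta/z)^b$ with real $b>-3/2$. Because of the factor $1-E_-^{2\delta_k}$, the sum of the absolute values of its terms is $O(2^{-k})$, locally uniformly. Hence $f$ is a normally convergent series in the monomials $\zeta^bz^{-2-b}$, with $b>-3/2$.

A product of intertwining operators through the intermediate module $M(h)$ has primary series $\zeta^{h-2}z^{-h}(1+O(\zeta/z))$. So, by the same triangular recursion as before, the series for $f$ is the primary series of a product through a direct sum of modules $M(h)$ with distinct $h>1/2$. This direct sum satisfies the grading restrictions. The other matrix elements are obtained by applying the operators $\mathcal D$, so they also converge to the right values. For $|\zeta|>|z|$ we argue in the same way, using the factor $1-E_+^{\delta_k}$.

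\paragraph{The algebra $A_3$.}
Take $\mathcal B=\{1\}$ and $g=\sin\theta\,\exp(\cos2\theta)$. Then $A_3=A(g)$ is analytic and has the weight property. By Corollary \ref{cor}, $\nu_{A_3}$ is a Swiss-cheese algebra.

Suppose that $A_3$ had the chirality splitting property. For $r=0$ and $|z|>|\zeta|$, the function $f$ would be an absolutely convergent series in the monomials $\zeta^bz^{-2-b}$, with $\re b$ bounded below. It would then grow at most polynomially as $\zeta\to0$ along a ray. But $\cos2\theta=(z/\zeta+\zeta/z)/2$. So for $z=e^{i\pi/8}$ and $\zeta=\rho e^{-i\pi/8}$, the function $f$ grows exponentially in $1/\rho$ as $\rho\to0$. This contradiction completes the proof of Theorem \ref{examples}. \qed

\end{document}
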